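\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\be}{{\beta}}
\newcommand{\la}{{\lambda}}
\newcommand{\si}{{\sigma}}
\newcommand{\tg}{{\mathrm{TG}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ed}{{\hfill $\blacksquare$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Recognizing trace graphs by their trisecants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiedler and Kurlin showed that trace graphs of closed $n$-braids can be recognized up to isotopy and trihedral moves in time bounded by a polynomial of degree $n^2-n+1$ in the braid length. We give a short self-contained proof, in which the required isotopy is a linear interpolation of angles. The resulting algorithm is quadratic in the braid length for every fixed $n$.
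\end{abstract}

\maketitle


\section{Introduction}

\subsection{Motivation and summary}

Two braids are conjugate exactly when their closures are isotopic in a solid torus. Fiedler and Kurlin study a closed braid by rotating it and collecting the crossings of all its diagrams into a \emph{trace graph}. An isotopy of the braid changes this graph by isotopies, trihedral moves and tetrahedral moves \cite{FK2}. The main result of \cite{FK}, Theorem~1.5 there, recognizes trace graphs in polynomial time when tetrahedral moves are left out. We reprove it as Theorem~\ref{thm:Recognizing}, with the sharper bounds of Theorem~\ref{thm:Quadratic}. No result of \cite{FK,FK2} is used.
\smallskip

The proof in \cite{FK} is the only earlier one known to us. It splits a trace graph into level subgraphs and embeds them in a torus by means of attractors, maximal homology classes and Dehn twists. Then it glues these embeddings and tries all choices of base points on all trace circles. Two observations replace these steps.
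\begin{itemize}
\item A trace graph is described by the directions from one strand to another. If two graphs have the same trisecants, the same orientations of triangles and the same total winding, then these directions can be interpolated linearly (Proposition~\ref{prop:Code}).
\item Matching one trisecant forces the matching of all trisecants connected to it (Lemma~\ref{lem:Events}).
\end{itemize}
Trace circles without vertices need a further finite search, whose cost does not depend on the braid length. Example~\ref{ex:Flip} shows why they cannot be ignored.
\smallskip

The definitions and the idea of eliminating trihedra come from \cite{FK}. The rows of indices in Section~\ref{sect:Angles} are the allowable sequences of Goodman and Pollack \cite{GP}. Braids were encoded by collinear triples by Manturov and Nikonov \cite{MN,Man}. Cancelling letters and then comparing connected pieces is the usual way to test conjugacy in right-angled Artin groups and their subgroups, see Liu, Wrathall, Zeger \cite{LWZ}, Crisp, Godelle, Wiest \cite{CGW} and, for the twisted case, Crowe \cite{Cro}. We also borrow Newman's diamond argument \cite{New} and the propagation of an isomorphism from one starting point, as in Weinberg \cite{Wei}. The general count in Lemma~\ref{lem:Signs} is a weak form of Knuth's bound for pseudoline arrangements \cite{Knu}. Everything we need is proved below.

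\subsection{Basic definitions}
\label{subs:Braids}

Let $D\subset\mathbb C$ be the unit disk. Put $S^1_z=\R/\Z$ and $S^1_t=\R/2\pi\Z$. The coordinate $z$ is called the \emph{height}. Throughout, $n\ge2$.

\begin{definition}
\label{def:Braid}
A \emph{closed $n$-braid} in $D\times S^1_z$ is given by smooth strands $p_1,\dots,p_n:\R\to D$, distinct at each height, and a permutation $\rho$ such that $p_{\rho(i)}(z+1)=p_i(z)$. It is a \emph{knot} if $\rho$ is an $n$-cycle. It is in \emph{general position} if the signed area of each triangle $p_ip_jp_k$ has only simple zeros and no four points are ever collinear.
\smallskip

A \emph{trisecant} is a collinear triple at some height. Its \emph{name} is $ijk$ if $p_j$ lies between $p_i$ and $p_k$ and the triangle $p_ip_jp_k$ is anticlockwise just above that height. We assume that there is no trisecant at $z=0$. The \emph{trisecant data} of the braid consist of $\rho$, the exponent sum, the orientations of all triangles at $z=0$, and the names of the trisecants with $0<z<1$ listed in order of height.
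\ed
\end{definition}

A word $\be$ of length $l$ in the generators of $B_n$ is drawn as in \cite[Lemma~2.2]{FK}. The $n$ points rest on a circle. For a letter $\si_r^{\pm1}$, the points in places $r,r+1$ come very close to each other along the circle, make a half-turn about their midpoint (anticlockwise for $\si_r$), and go on to the vacated places. During the half-turn the line through them meets each other point once, in circular order. The middle point of such a trisecant is the moving point on the inner side. No other trisecants occur. So the closure $\hat\be$ has $l(n-2)$ trisecants, and its trisecant data can be written down in $O(n^3+nl)$ steps.

\subsection{Trace graphs and the recognition theorem}

\begin{definition}
\label{def:TraceGraph}
For $t\in S^1_t$ put $x_t(p)=\operatorname{Im}(pe^{-t\sqrt{-1}})$ and project a closed braid $\hat\be$ in general position by $(p,z)\mapsto(x_t(p),z)$. As $t$ varies, the crossings sweep out the \emph{trace graph} $\tg(\hat\be)$ in $\T=[-1,1]_x\times S^1_z\times S^1_t$. A crossing has \emph{level} $\la$ if exactly $\la-1$ strands have smaller $x_t$ at its height.
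\ed
\end{definition}

Following \cite[Definition~4.1]{FK}, an isotopy of trace graphs passes through graphs with the features below. These graphs need not come from braids.

\begin{definition}
\label{def:Generic}
A \emph{generic trace graph} is a graph $G\subset\T$ whose edges have levels in $\{1,\dots,n-1\}$, subject to four conditions.
\begin{itemize}
\item $G$ is a union of smooth \emph{trace circles}, on which $z$ has no critical points. Their branches meet three at a time in vertices, where the projections to $S^1_z\times S^1_t$ are pairwise transversal.
\item In order of $t$, the edges below a vertex have levels $\la,\mu,\la$ and the edges above it have levels $\mu,\la,\mu$, where $|\la-\mu|=1$.
\item If two points of $G$ have the same $(z,t)$, then each level at the point with larger $x$ exceeds each level at the other point by at least $2$.
\item The map $(x,z,t)\mapsto(-x,z,t+\pi)$ preserves $G$ and turns level $\la$ into $n-\la$.
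\end{itemize}
An \emph{isotopy} is a smooth family of such graphs. In a \emph{trihedral move} three edges joining two vertices shrink to a point and the three branches come apart, or the reverse happens. The last two conditions hold throughout the move, so it takes place at two symmetric points at once. Graphs related by isotopies and trihedral moves are \emph{trihedrally equivalent}.
\ed
\end{definition}

In \cite{FK} trace circles also carry markings, which we discuss after Lemma~\ref{lem:Dictionary}. An arithmetic operation or a memory access counts as one step.

\begin{theorem}[Fiedler, Kurlin]
\label{thm:Recognizing}
For braids $\be,\be'\in B_n$ of length at most $l$, where $l\ge1$, trihedral equivalence of $\tg(\hat\be)$ and $\tg(\hat\be')$ is decidable in
$$C(n/2)^{n^2/8}(6l)^{n^2-n+1}$$
steps, with an absolute constant $C$. For pure braids $C(n/2)(6l)^{n^2-n+1}$ steps suffice. If $\hat\be$ is a knot, $Cn(6l)^{n-1}$ steps suffice.
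\end{theorem}

We deduce this from a statement that applies to any way of drawing the braids.

\begin{theorem}
\label{thm:Quadratic}
Let two closed $n$-braids in general position have at most $N$ trisecants each, $N\ge1$. Given their trisecant data, trihedral equivalence of their trace graphs is decidable in $n^{O(1)}(n!)^2(N^2+2^{n^2})$ steps. If one of the braids is a knot, $n^{O(1)}(N^2+2^nn!)$ steps suffice.
\end{theorem}


\section{Describing trace graphs by angles}
\label{sect:Angles}

\subsection{A trace graph is a system of angles}

Strands $i,j$ cross in the projection when $t$ equals $\arg(p_j-p_i)$ or $\arg(p_i-p_j)$. For a braid in general position these angles have the following properties.

\begin{definition}
\label{def:System}
An \emph{angle system} consists of a permutation $\rho$ and smooth functions $t_{ij}:\R\to S^1_t$, $i\ne j$, with
\begin{equation}
\label{eq:Symmetry}
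t_{ji}=t_{ij}+\pi,\qquad t_{\rho(i)\rho(j)}(z+1)=t_{ij}(z),
\end{equation}
such that three conditions hold at each height.
\begin{itemize}
\item[(A)] For every triple $i,j,k$ there are distinct points $q_i,q_j,q_k\in\mathbb C$ with $t_{ab}=\arg(q_b-q_a)$ for distinct $a,b\in\{i,j,k\}$. If they are collinear, the triple is called \emph{flat}.
\item[(B)] Two different flat triples share at most one index.
\item[(C)] For a flat triple the derivatives of $t_{ij},t_{ik},t_{jk}$ are pairwise distinct.
\end{itemize}
The \emph{sign} $\chi_{ijk}$ is the orientation of the triangle $q_iq_jq_k$, that is
\begin{equation}
\label{eq:Sign}
\chi_{ijk}=\sgn\sin(t_{ik}-t_{ij})=\sgn\sin(t_{jk}-t_{ij}).
\end{equation}
An \emph{event} is a triple together with a height $z\in\R$ at which it is flat. Events are named like trisecants. The \emph{shift} $\tau$ raises an event by $1$ and applies $\rho$ to its name. By (C) the events form finitely many $\tau$-orbits.
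\smallskip

A \emph{deformation} is a smooth family of angle systems. A \emph{trihedral move} is a family in which only (C) fails, at one moment, when two events of one triple merge and vanish together with their shifts, or are born in this way.
\ed
\end{definition}

\begin{lemma}
\label{lem:Dictionary}
The trace graphs of two closed braids are trihedrally equivalent if and only if, after renumbering the strands of the second braid, their angle systems are related by deformations and trihedral moves.
\end{lemma}

\begin{proof}
At a point $(z,t)$ write $i\preceq j$ if $i=j$ or $\sin(t_{ij}(z)-t)\ge0$.
\smallskip

\emph{From angles to graphs.}
On any three indices, $\preceq$ compares the numbers $x_t(q_i),x_t(q_j),x_t(q_k)$ given by (A). So it is transitive and arranges the indices in a \emph{row} with ties. By (B) at most three indices are tied together.

Put one point over $(z,t)$ for each group of tied indices. A tie in places $\la,\la+1$ gives a point on an edge of level $\la$. A tie of three indices gives a vertex. Just below and just above it, the three indices are reversed by three transpositions taken in opposite orders, which yields the levels $\la,\mu,\la$ and $\mu,\la,\mu$. Different groups occupy disjoint places, so their levels differ by at least $2$. Adding $\pi$ to $t$ reverses the row, and adding $1$ to $z$ only renames the indices.

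It remains to give the points $x$-coordinates that are symmetric and increase along each row. This condition is convex and can be met locally. Hence it can be met globally, also in families, by a partition of unity, and any two choices are joined by a linear isotopy. For the angle system of a braid, one choice is the trace graph of that braid. So deformations and trihedral moves lift to trace graphs.
\smallskip

\emph{From graphs to angles.}
Let $G_s$ be a trihedral equivalence. Following the trace circles, lifted to $z\in\R$, we get functions $t_{ij}$ that depend on $s$ and satisfy \eqref{eq:Symmetry}. Consider a section of $G_s$ at a height $z$ without vertices. Call it \emph{sorted} if $\preceq$ is a linear order for all $t$ other than the $t_{ij}(z)$, and passing $t_{ij}(z)$ exchanges $i,j$ in places $\la,\la+1$, where $\la$ is the level of that point. The sections of $G_0$ are sorted.

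Fix any $(s,z)$. By Definition~\ref{def:Generic}, the cyclic sequences of levels in two sections near $(s,z)$ differ by replacements
$$\la,\mu\mapsto\mu,\la\quad(|\la-\mu|\ge2),\qquad
\la,\mu,\la\mapsto\mu,\la,\mu\quad(|\la-\mu|=1),$$
in which the curves involved reverse their order. In both cases the new transpositions exchange the same pairs of indices as the old ones, in reverse order. So if one section near $(s,z)$ is sorted, then all are. By connectedness every section without vertices is sorted.

Different points over one $(z,t)$ act on disjoint places, hence on disjoint sets of indices. So two curves with a common index meet only at a vertex, and the curves through a vertex have the form $t_{ij},t_{ik},t_{jk}$. This gives (B), (C), and (A) for the triples at vertices. For any other triple, transitivity of $\preceq$ says that $t_{ij},t_{jk},t_{ki}$ do not lie in a half-circle, so they are the directions of the sides of a triangle.

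Thus $G_s$ yields deformations and trihedral moves of angle systems. In a sorted section the levels and one row determine the indices of all the curves. Hence the final system is that of the second braid, up to renumbering.
\end{proof}

The markings in \cite{FK} are names for the $\rho$-orbits of ordered pairs $(i,j)$. The rules imposed on them there hold for all our graphs, by \eqref{eq:Symmetry} and because $t_{ik}$ passes between $t_{ij}$ and $t_{jk}$ at a vertex. If given markings have to be preserved, for example when the components are numbered, one discards the renumberings that change them. Nothing else below is affected.

\subsection{An event slides along its middle curve}

An event \emph{lies on} the three unordered pairs contained in its triple. Call an ordered triple $ijk$ \emph{narrow} at a given height if
$$\chi_{ijm}=\chi_{ikm}=\chi_{jkm}\ne0\quad\text{for all }m\notin\{i,j,k\}.$$
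By (B) and \eqref{eq:Sign}, the name of an event is narrow at the height of the event. It stays narrow as long as no event of another triple lies on one of its pairs.

\begin{lemma}
\label{lem:Slide}
Let $ijk$ be narrow over a closed interval $I$ of length less than $1$. Suppose that all events of this triple over $I$ are interior and have middle index $j$. Then these events can be moved inside $I$ by a deformation, keeping their order. Two consecutive events of this kind can be created or deleted by deformations and a trihedral move. The changes are repeated periodically and affect no other events.
\end{lemma}

\begin{proof}
Over $I$ write $t_{ij}=t_{ik}-a$ and $t_{jk}=t_{ik}+b$, where $a,b$ are the signed angles of the triangle $q_iq_jq_k$ at $q_i,q_k$. The functions $a,b$ have the same sign and only simple zeros, so $b=ca$ for a smooth function $c>0$. Also $|a+b|<\pi$.

By narrowness and \eqref{eq:Sign} the following holds modulo $\pi$ for every other index $m$. The angle $t_{im}$ avoids the short arc from $t_{ij}$ to $t_{ik}$, the angle $t_{km}$ avoids the short arc from $t_{ik}$ to $t_{jk}$, and $t_{jm}$ avoids both arcs. Therefore, for small $\e>0$, we may replace $(a,b)$ by $(\tilde a,c\tilde a)$, where $\tilde a$ is any smooth function that equals $a$ near the ends of $I$ and satisfies
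$$\min(a,-\e)\le\tilde a\le\max(a,\e).$$
On this convex set of functions no other triple acquires parallel directions, so (A) and (B) persist. Condition (C) says that the zeros of $\tilde a$ are simple. Since $\tilde a$ may take all values in $[-\e,\e]$, we can move its zeros at will, and create or cancel two consecutive ones. The translates of $I$ are disjoint, so the change extends by \eqref{eq:Symmetry}.
\end{proof}


\section{Encoding trace graphs by events and signs}
\label{sect:Codes}

\subsection{Reconstructing an angle system from its code}

By (B) the events on one pair have distinct heights. Since $\rho$ has finite order, they form either an empty set or a copy of $\Z$. So an event has a \emph{successor} on each of its three pairs. A triple without events is \emph{silent}; its sign is constant.

The \emph{winding} of an angle system is $w=\sum_{i<j}\int_0^1dt_{ij}$. It lies in $\pi\Z$ by \eqref{eq:Symmetry}, so deformations and trihedral moves preserve it. For a braid, $w/\pi$ is the winding number of $\prod_{i<j}(p_i-p_j)^2$, which is the exponent sum.

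\begin{definition}
\label{def:Code}
The \emph{code} of an angle system consists of
\begin{itemize}
\item the permutation $\rho$ and the winding $w$;
\item the set $E$ of events with their names, successors and the shift $\tau$, taken up to isomorphism, so that the heights are forgotten;
\item the signs of the silent triples.\ed
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:Code}
Two angle systems $t,t'$ are related by a deformation if and only if they have the same code.
\end{proposition}

\begin{proof}
In a deformation the events move continuously by (C), and keep their order on each pair by (B). So the code is constant. We prove the converse in three steps.
\smallskip

\emph{Heights.}
Identify the two sets of events, and let $h,h'$ be their heights. Choose $0<\e<1$ such that in both systems every successor of an event is at least $\e$ above it. The same then holds for $(1-s)h+sh'$, $0\le s\le1$. The difference $h'-h$ is $\tau$-invariant, hence bounded. Divide the linear change of heights into stages in which each event moves by less than $\e/2$. In each stage move the $\tau$-orbits one at a time by Lemma~\ref{lem:Slide}. So we may assume $h=h'$.

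Now the two systems have the same signs at all heights, because the names of its events determine the sign of a triple that is not silent. Hence the angles $t_{ik}-t_{ij}$ and $t'_{ik}-t'_{ij}$ are both $0$, or both $\pi$, or lie in the same component of $S^1_t\setminus\{0,\pi\}$. In particular, they never differ by $\pi$.
\smallskip

\emph{Lifts.}
We look for continuous real lifts $d_{ij}=d_{ji}$ of $t'_{ij}-t_{ij}$ such that
\begin{equation}
\label{eq:Close}
|d_{ij}-d_{ik}|<\pi\quad\text{for all distinct }i,j,k.
\end{equation}
Fix a height without events, and call $d_{ij},d_{ik}$ \emph{close} if \eqref{eq:Close} holds there. Equivalently, the directions $t_{ij}+sd_{ij}$ and $t_{ik}+sd_{ik}$ are not parallel for any $s\in[0,1]$. Given $d_{ij}$, exactly one choice of $d_{ik}$ is close to it.

Closeness is transitive on three pairs of which any two share an index. Indeed, suppose that two directions never become parallel to the third. Measured from it modulo $\pi$, they move linearly in $(0,\pi)$. They have the same order at $s=0$ and $s=1$, since the signs agree. So they never meet.

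Choose $d_{12}$ arbitrarily, then $d_{1j}$ close to $d_{12}$, then $d_{ij}$ close to $d_{1i}$ for $1<i<j$. Transitivity shows in turn that $d_{1i}$ is close to $d_{1j}$ (through $d_{12}$), that $d_{ij}$ is close to $d_{1j}$ (through $d_{1i}$), and that $d_{ij}$ is close to $d_{ik}$ for all distinct $i,j,k>1$ (through $d_{1i}$). Extend the lifts to all heights. Then \eqref{eq:Close} persists, because $d_{ij}-d_{ik}$ never equals $\pm\pi$.
\smallskip

\emph{Interpolation.}
The difference $d_{\rho(i)\rho(j)}(z+1)-d_{ij}(z)$ is a constant multiple of $2\pi$. By \eqref{eq:Close} it is the same for pairs with a common index, hence for all pairs. Its sum over the pairs is $w'-w=0$, so it vanishes. Thus the functions $t_{ij}+sd_{ij}$ satisfy \eqref{eq:Symmetry}.

By \eqref{eq:Close}, a triple that is not flat never acquires parallel directions, so it remains a triangle. At an event $ijk$, \eqref{eq:Close} forces $d_{ij}=d_{ik}=d_{jk}$, so the triple remains flat. Its three derivatives are in the same order for $s=0$ and $s=1$, so they remain distinct. Therefore $t_{ij}+sd_{ij}$ is a deformation from $t$ to $t'$.
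\end{proof}

\subsection{A reduced code is unique up to flips}

\begin{definition}
\label{def:Moves}
A \emph{trihedron} in a code is a pair of events $(u,v)$ from different $\tau$-orbits, named $ijk$ and $kji$, such that $v$ is the successor of $u$ on all three pairs. Its \emph{cancellation} deletes the orbits of $u$ and $v$. If the triple becomes silent, then $ijk$ and its images under the powers of $\rho$ get the sign $-1$. A code without trihedra is \emph{reduced}.
\smallskip

An ordered triple $ijk$ is \emph{free} if
\begin{itemize}
\item no event lies on any of its three pairs;
\item it is narrow (the signs involved belong to silent triples);
\item each power of $\rho$ either fixes $i$, $j$ and $k$, or takes $\{i,j,k\}$ to a triple sharing at most one index with it.
\end{itemize}
A \emph{flip} reverses the signs on the $\rho$-orbit of a free triple. The triple stays free, so a second flip undoes the first.
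\ed
\end{definition}

\begin{lemma}
\label{lem:Realize}
{\bf (a)} A trihedral move changes the code by a cancellation or its inverse.

\noindent
{\bf (b)} Every cancellation or flip in the code of an angle system is realized by deformations and trihedral moves.
\end{lemma}

\begin{proof}
{\bf (a)} The two merging events have the same middle index and change the sign in opposite ways. Shortly before the move they are consecutive on their pairs by (B). Their heights differ by less than $1$, so their orbits are different.
\smallskip

\noindent
{\bf (b)} Given a trihedron $(u,v)$, use Lemma~\ref{lem:Slide} repeatedly to raise $u$ until it is just below $v$, and then to delete both events.

Given a free triple $ijk$, create a trihedron $(u,v)$ on it by Lemma~\ref{lem:Slide}. Let $r>0$ be minimal such that $\rho^r$ fixes $i,j,k$. By the last condition on free triples, the only events on the three pairs are $\tau^{ar}u$ and $\tau^{ar}v$, $a\in\Z$. So $(v,\tau^ru)$ is a trihedron too. Cancelling it gives the flipped code.
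\end{proof}

\begin{proposition}
\label{prop:Reduced}
Reduce the codes of two angle systems by cancellations in any order. The systems are related by deformations and trihedral moves if and only if the reduced codes are related by flips.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:Realize}b and Proposition~\ref{prop:Code}. For necessity write $X\to Y$ for a cancellation, and $X\sim X'$ for a possibly empty sequence of flips. We check two properties.
\smallskip

(i) \emph{If $X\sim X'$ and $X\to Y$, then $X'\to Y'$ for some $Y'\sim Y$.}
Indeed, flips do not change the events, and a free triple stays free after a cancellation.
\smallskip

(ii) \emph{If $X\to Y$ and $X\to Y'$, then either $Y\sim Y'$, or $Y\to Z$ and $Y'\to Z$ for some $Z$.}
If the two trihedra involve four different orbits, the cancellations commute. If one trihedron is a shift of the other, then $Y=Y'$. Otherwise, after a shift, they are $(u,v)$ and $(v,y)$, with names $ijk$, $kji$, $ijk$. If $y$ is not in the orbit of $u$, then both cancellations replace the chain $u,v,y$ by one event named $ijk$, and again $Y=Y'$.

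Finally let $y=\tau^ru$. Then $\rho^r$ fixes $i,j,k$, and the events on the three pairs are exactly $\tau^{ar}u$ and $\tau^{ar}v$, $a\in\Z$. Both cancellations delete all of them. The triple $ijk$ is narrow at $u$, hence at every height. If $\rho^b\{i,j,k\}$ contains two of the indices $i,j,k$, then $\tau^bu$ is one of these events, so $r$ divides $b$. Thus $ijk$ is free in $Y$. The two cancellations give it opposite signs, so $Y$ and $Y'$ differ by a flip.
\smallskip

We claim that if $X\sim X'$, then any reduced codes obtained from $X$ and $X'$ are related by flips. Use induction on the number of orbits of events. If $X$ is reduced, so is $X'$. Otherwise let the two reductions begin with $X\to Y$ and $X'\to Y'$. By (i) we have $X\to Y''$ for some $Y''\sim Y'$. By (ii) and the inductive hypothesis, $Y$, $Y''$ and $Y'$ have the same reduced codes up to flips. This proves the claim.

By the claim, Proposition~\ref{prop:Code} and Lemma~\ref{lem:Realize}a, the reduced code up to flips is invariant under deformations and trihedral moves.
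\end{proof}

\begin{example}
\label{ex:Flip}
Take four vertical strands through consecutive corners $1,2,3,4$ of a convex quadrilateral. The triple $123$ is free. Its flip gives the code of four vertical strands with point $2$ inside the triangle $134$. Both trace graphs have no vertices, and they are trihedrally equivalent. They are not isotopic in the sense of Definition~\ref{def:Generic}: circles of level $1$ correspond to the sides of the convex hull, so there are four in one graph and three in the other. Hence the uniqueness of reduced graphs in \cite[Lemma~5.4]{FK} has to be understood up to flips when some trace circles have no vertices.
\end{example}


\section{Recognizing trace graphs in quadratic time}
\label{sect:Algorithm}

\subsection{Comparing the events}

We store the set $E$ as the list of events with $0<z<1$. Every event is then $\tau^av$ for a unique integer $a$ and a unique listed event $v$. Below all lists have length at most $N$.

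\begin{lemma}
\label{lem:Events}
{\bf (a)} A reduced code can be computed from the trisecant data in $n^{O(1)}N^2$ steps.

\noindent
{\bf (b)} Let two codes have the same permutation $\rho$, of order at most $K$. Isomorphism of their sets of events $E,E'$ is decidable in $n^{O(1)}KN^2$ steps.
\end{lemma}

\begin{proof}
{\bf (a)} Each pair is preserved by some $\rho^r$ with $1\le r\le n^2$. So one scan through $n^2+1$ periods finds the successors of all listed events, and shows whether there is a trihedron. If there is one, delete its two orbits from the list, record the signs of any new silent triples, and repeat. There are at most $N$ rounds of $n^{O(1)}N$ steps.
\smallskip

\noindent
{\bf (b)} First check that the same pairs carry events in $E$ and in $E'$. Split $E$ into \emph{components}, the minimal non-empty subsets closed under $\tau^{\pm1}$, successors and predecessors. Suppose that each component has a map to $E'$ respecting names, successors and $\tau$. A map $\Z\to\Z$ that respects successors is bijective. So these maps match the events on each pair bijectively, and together they form an isomorphism. Hence the components can be treated independently.

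A map of a component is determined by the image $\tau^av'$ of one listed event. If $\rho^r$ is the identity, composing with $\tau^{\pm r}$ changes no names. So we may assume $0\le a<K$, which leaves at most $KN$ choices. For each choice, propagate the map along successors and predecessors to all listed events of the component. At each of them check the name and the three successors. This takes $n^{O(1)}$ steps per choice and listed event.
\end{proof}

\subsection{Comparing the signs}

\begin{lemma}
\label{lem:Signs}
Put $S=2^{n-1}(n-1)!$ if $\rho$ is an $n$-cycle, and $S=n!\,2^{n^2}$ otherwise. At most $S$ codes are related to a given code by flips. Their signs can be listed in $n^{O(1)}S$ steps.
\end{lemma}

\begin{proof}
These codes differ only in their signs. By Lemma~\ref{lem:Realize}b each of them comes from an angle system, which we consider at a height without events. Fix $i$. By \eqref{eq:Sign}, all signs $\chi_{ijk}$ are known once we know which of $t_{ij},t_{ji}$ lies in $[0,\pi)$ for each $j$, and how these $n-1$ numbers are ordered. There are $2^{n-1}(n-1)!$ possibilities. The signs of silent triples are $\rho$-invariant, so for an $n$-cycle it suffices to take $i=1$.

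In general let $t$ run through $[0,\pi)$. The above information for all $i$ is determined by the initial row of indices and by the levels $\la_1,\dots,\la_M$ of the $M=\binom n2$ successive transpositions. It does not change when we exchange two consecutive levels that differ by at least $2$. After such exchanges we may assume $\la_{r+1}\ge\la_r-1$ for all $r$. Then the numbers $\la_r+2r$ increase strictly and are less than $n^2$. So the sequence is determined by a subset of $\{1,\dots,n^2\}$, and there are at most $n!\,2^{n^2}$ possibilities.

To list the codes, apply all possible flips to each new code, and keep the tables of signs already found in a binary prefix tree. Each code takes $n^{O(1)}$ steps.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:Quadratic}.}
Compute reduced codes of the two braids by Lemma~\ref{lem:Events}a, and compare their windings. Then run through the renumberings of the second braid that make the two permutations equal. For each of them, test by Lemma~\ref{lem:Events}b whether the sets of events are isomorphic, and by Lemma~\ref{lem:Signs} whether the signs are related by flips. By Lemma~\ref{lem:Dictionary} and Proposition~\ref{prop:Reduced}, the trace graphs are trihedrally equivalent exactly when the windings agree and some renumbering passes both tests.

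The number of renumberings to try and the order of $\rho$ are at most $K=n!$. For a knot we can take $K=n$, because the new number of one strand determines the renumbering. The total cost is $n^{O(1)}K(KN^2+S)$, which gives both bounds.
\qed
\medskip

\noindent
{\bf Proof of Theorem~\ref{thm:Recognizing}.}
For $n=2$ there are no triples. The code is determined by the exponent sum, which is found in $O(l)$ steps.

For $n\ge3$ write down the trisecant data as in subsection~\ref{subs:Braids} and apply Theorem~\ref{thm:Quadratic} with $N=l(n-2)$. Since $n^{O(1)}(n!)^2=2^{O(n\log n)}$, the cost is at most
$$C\,3^{n^2}l^2\le C(6l)^{n^2-n+1}.$$
This implies the general bound and the bound for pure braids. If $\hat\be$ is a knot, then each generator or its inverse occurs in $\be$, so $l\ge n-1$ and $n!\le nl^{n-1}$. Also $l^2\le l^{n-1}$. The cost is therefore at most $n^{O(1)}2^nl^{n-1}\le Cn(6l)^{n-1}$.
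\qed


\begin{thebibliography}{99}

\bibitem{CGW}
J.~Crisp, E.~Godelle, B.~Wiest,
\emph{The conjugacy problem in right-angled Artin groups and their subgroups},
arXiv:0802.1771.

\bibitem{Cro}
G.~Crowe,
\emph{Conjugacy problem in virtual right-angled Artin groups},
arXiv:2412.10293.

\bibitem{FK}
T.~Fiedler, V.~Kurlin,
\emph{Recognizing trace graphs of closed braids},
Osaka J. Math. 47 (2010), 885--909.
Statements are numbered as in arXiv:0808.2713.

\bibitem{FK2}
T.~Fiedler, V.~Kurlin,
\emph{A 1-parameter approach to links in a solid torus},
arXiv:math/0606381.

\bibitem{GP}
J.~E.~Goodman, R.~Pollack,
\emph{Semispaces of configurations, cell complexes of arrangements},
J. Combin. Theory Ser. A 37 (1984), 257--293.

\bibitem{Knu}
D.~E.~Knuth,
\emph{Axioms and Hulls},
Lecture Notes in Computer Science 606, Springer, 1992.

\bibitem{LWZ}
H.-N.~Liu, C.~Wrathall, K.~Zeger,
\emph{Efficient solution of some problems in free partially commutative monoids},
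Inform. and Comput. 89 (1990), 180--198.

\bibitem{Man}
V.~O.~Manturov,
\emph{Invariants of classical braids valued in $G_n^2$},
arXiv:1611.07434.

\bibitem{MN}
V.~O.~Manturov, I.~M.~Nikonov,
\emph{On braids and groups $G_n^k$},
arXiv:1507.03745.

\bibitem{New}
M.~H.~A.~Newman,
\emph{On theories with a combinatorial definition of ``equivalence''},
Ann. of Math. 43 (1942), 223--243.

\bibitem{Wei}
L.~Weinberg,
\emph{A simple and efficient algorithm for determining isomorphism of planar triply connected graphs},
IEEE Trans. Circuit Theory 13 (1966), 142--148.

\end{thebibliography}

\end{document}
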